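\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=26mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}
\DeclareMathOperator{\Subl}{Subl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb N}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\title[Universal order continuous Banach lattices]{Universal order continuous
Banach lattices and strongly bounded classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B42, 03E15, 46B04, 46E30}
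\keywords{Banach lattice, universal space, order continuous norm, KB-space,
analytic class, amalgamation}
\begin{document}

\begin{abstract}
We construct a separable order continuous Banach lattice which contains a
lattice-isometric copy of every separable order continuous Banach lattice.
We also show that every analytic class of separable KB-spaces embeds lattice
isometrically into one separable KB-space. For reflexive lattices the
corresponding statement is false, in contrast with the Dodos--Ferenczi theorem
for Banach spaces. An analytic class of reflexive lattices embeds into one
separable reflexive lattice exactly when it satisfies a uniform integrability
condition, and an explicit family of rearrangement invariant spaces violates
this condition. It holds for the superreflexive lattices, so one separable
reflexive lattice contains all the separable ones isometrically.
\end{abstract}
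\maketitle

\section{Introduction}

Descriptive set theory came into Banach space theory through universality
problems. Bourgain~\cite{Bou} proved that a separable space containing all
separable reflexive spaces contains $C[0,1]$, and Bossard~\cite{Bos} explained
this by the complexity of reflexivity. The converse direction was developed by
Argyros and Dodos~\cite{AD}. A class is \emph{strongly bounded} if each of its
analytic subclasses embeds into a single member of the class. Reflexive spaces
and spaces with separable dual are strongly bounded by a theorem of Dodos and
Ferenczi~\cite{DF}, and so are non-universal spaces by a theorem of
Dodos~\cite{Dod}. Kurka~\cite{Ku1,Ku2} obtained isometric versions.

The starting point for Banach lattices is the theorem of Leung, Li, Oikhberg,
and Tursi~\cite{LLOT} that
\[
 \mathcal C=C(\Delta;L_1(0,1)),\qquad\Delta=\{0,1\}^{\N},
\]
contains every separable Banach lattice lattice isometrically. Tursi~\cite{Tur}
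used the set $\Subl(\mathcal C)$ of closed sublattices of $\mathcal C$ as a
coding space. Niwi\'nski~\cite{Niw} studied its Polish topology and computed
the complexity of a number of lattice properties. Garc\'ia-S\'anchez, Leung,
Taylor, and Tradacete~\cite[Theorem~6.1]{GLTT} showed that $C(\Delta;L_p)$ is
universal for separable $p$-convex lattices.

These universal lattices contain $C[0,1]$, so they are far from the order
continuous function spaces of analysis. Smaller universal objects exist in the
atomic case, beginning with Pe\l czy\'nski's universal unconditional
basis~\cite{Pel}. The known amalgamation methods do not pass to general
lattices. They require bases, while a Banach lattice may fail the
approximation property~\cite{Sza}, and the embedding theorems which provide
bases, such as Zippin's~\cite{Zip}, do not respect the order. We give an
amalgamation method which needs no basis and preserves both the norm and the
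lattice operations. Its first application is our main result.

\begin{maintheorem}\label{main:A}
There is a separable order continuous Banach lattice which contains a
lattice-isometric copy of every separable order continuous Banach lattice.
\end{maintheorem}

An order continuous lattice has Pe\l czy\'nski's property~(u), and hence has no
subspace isomorphic to $C[0,1]$; see~\cite[Section~1.c]{LT}. Thus Bourgain's
theorem fails for lattices: a separable lattice can contain all separable
reflexive lattices without being universal, even as a Banach space.

The construction can be applied to any analytic class of order continuous
lattices. Combined with interpolation, it preserves the absence of $c_0$.

\begin{maintheorem}\label{main:B}
For every analytic class $\mathscr A\subseteq\Subl(\mathcal C)$ of KB-spaces
there is a separable KB-space which contains a lattice-isometric copy of every
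member of $\mathscr A$.
\end{maintheorem}

Reflexivity behaves differently. Call a class $\mathscr A$ of Banach lattices
\emph{uniformly integrable} if there is a sequence $a_n=o(n)$ of positive
numbers such that every $X\in\mathscr A$ has a strictly positive functional
$\varphi$ with
\begin{equation}\label{eq:ui}
 \varphi(|x_1|\vee\dots\vee|x_n|)\leqslant a_n
 \qquad(n\in\N,\ x_1,\dots,x_n\in B_X).
\end{equation}
Each separable reflexive lattice satisfies~\eqref{eq:ui} for some such
sequence. The requirement is that one sequence serves the whole class.

\begin{maintheorem}\label{main:C}
For an analytic class $\mathscr A\subseteq\Subl(\mathcal C)$ of reflexive
lattices the following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Some separable reflexive Banach lattice contains a lattice-isometric
copy of every member of $\mathscr A$.
\item Some separable Banach lattice with no sublattice isomorphic to $\ell_1$
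contains a lattice-isomorphic copy of every member of $\mathscr A$.
\item $\mathscr A$ is uniformly integrable.
\end{enumerate}
In particular, there is a separable reflexive Banach lattice which contains a
lattice-isometric copy of every separable superreflexive Banach lattice.
\end{maintheorem}

The last assertion is the lattice form of the theorem of Odell and
Schlumprecht~\cite{OS} and of its isometric refinement~\cite{Ku2}.
Condition~(iii) is automatic for atomic lattices, where one can take $a_n=1$.
In general it is not.

\begin{maintheorem}\label{main:D}
There is an analytic class $\{X_\alpha\}$ of reflexive rearrangement invariant
spaces on $[0,1]$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a separable Banach lattice $Y$ has no sublattice isomorphic to
$\ell_1$, then for some $\alpha$ every lattice homomorphism $X_\alpha\to Y$ is
zero.
\item If $Y$ is a separable reflexive Banach lattice, then some $X_\alpha$ is
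not isomorphic to a subspace of $Y$.
\end{enumerate}
\end{maintheorem}

Hence neither the reflexive lattices nor the lattices with separable dual are
strongly bounded. By~\cite{DF}, one separable reflexive Banach space contains
all the $X_\alpha$. By~(b), no such space is isomorphic to a lattice.

As in~\cite{AD}, we place the lattices on the branches of a tree. Here each
branch carries a uniformly distributed random point of $\Delta$, and two
branches share an initial segment of \emph{random} length. The main step,
Lemma~\ref{lem:lift}, extends a positive functional from one branch so that it
is contractive on all the others simultaneously. The extension is non-linear,
and this is what replaces the basis projections.

Sections~\ref{sec:dst} and~\ref{sec:lat} contain the background.
Section~\ref{sec:codes} introduces the codes, Section~\ref{sec:tree} proves
Theorem~\ref{main:A}, Section~\ref{sec:KB} proves Theorem~\ref{main:B}, and
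Section~\ref{sec:refl} proves Theorem~\ref{main:C}. Section~\ref{sec:obs} proves
Theorem~\ref{main:D} and lists some questions.

\section{Descriptive preliminaries}\label{sec:dst}

We equip $\Subl(\mathcal C)$ with its Effros--Borel structure and refer
to~\cite{Kec} for descriptive set theory. Our trees consist of non-empty finite
sequences from a countable set and are pruned, that is, every node lies on an
infinite branch. We write $|t|$ for the length of a node, $[T]$ for the set of
branches, $\sigma|l$ for the node of length $l$ on $\sigma$, and $T_t$ for the
set of nodes extending $t$, including $t$. A branch is identified with its set
of nodes. If $\Lambda$ is countable, every non-empty analytic subset of
$\Lambda^{\N}$ is the projection of $[T]$ for some tree $T$ on
$\Lambda\times\N$.

A family $(Z_s)$ of separable Banach lattices, indexed by a standard Borel
space, is \emph{Borel} if there are dense sequences $(z_k(s))_k$ in $Z_s$ such
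that the norm of each rational lattice polynomial in the $z_k(s)$ is a Borel
function of $s$. The family of all $X\in\Subl(\mathcal C)$ is Borel, by the
dense selections of~\cite[Theorem~4.3]{Niw}.

\begin{lemma}\label{lem:analytic}
For Borel families $(Z_s)$ and $(Z'_{s'})$, the set of pairs $(s,s')$ such that
$Z_s$ is lattice isometric to $Z'_{s'}$ is analytic.
\end{lemma}
\begin{proof}
We argue as in~\cite[Section~7]{Niw}. An isometry exists exactly when there is
an array of indices $k(i,j)$ with three properties. Each sequence
$(z'_{k(i,j)}(s'))_j$ is Cauchy, with limit $v_i$, say. The $v_i$ are dense.
Every rational lattice polynomial has the same norm at $(v_i)$ as at
$(z_i(s))$. These conditions are Borel in $s$, $s'$, and the array.
\end{proof}

\section{Banach-lattice preliminaries}\label{sec:lat}

All lattices are real, and we disregard the zero lattice. A \emph{KB-space} is
a Banach lattice in which norm-bounded increasing sequences converge, or
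equivalently one with no sublattice isomorphic to $c_0$. KB-spaces are order
continuous. A lattice is reflexive exactly when it has no sublattice isomorphic
to $c_0$ or $\ell_1$, and then its dual is order continuous. Every separable
Banach lattice has a weak unit and a strictly positive functional.
See~\cite{AB,LT} for these facts.

By a \emph{function space} we mean a separable order continuous Banach lattice
$Z$ which is an ideal of $L_1(\mu)$ for a probability $\mu$, contains
$L_\infty(\mu)$, and satisfies $\|\cdot\|_1\leqslant\|\cdot\|_Z$. Then
$L_\infty(\mu)$ is dense in $Z$, and $Z^*$ is the K\"othe dual. Let $X$ be
separable and order continuous, let $e$ be a weak unit, and let $\varphi$ be
strictly positive with $\|\varphi\|\leqslant1$ and $\varphi(e)=1$. Then $X$ is
lattice isometric to a function space in such a way that $e$ becomes $\one$ and
$\varphi$ becomes integration. This is~\cite[Theorem~1.b.14]{LT} followed by a
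change of density.

To remove atoms we use $X(L_2)$, the completion of the dyadic step functions
$f:[0,1]\to X$ under the norm
\[
 \Bigl\|\Bigl(\int_0^1|f(s)|^2\,ds\Bigr)^{1/2}\Bigr\|_X .
\]
It contains $X$ as the constant functions. If $X$ is a function space over
$\mu$, then $X(L_2)$ is the usual K\"othe--Bochner space, a function space over
the atomless product of $\mu$ and Lebesgue measure. It is a KB-space, or
reflexive, whenever $X$ is. The family $(X(L_2))_{X\in\Subl(\mathcal C)}$ is
Borel: use the step functions with values in the dense selections.

We need two further results. The first is due to Dodds and Fremlin;
see~\cite[Chapter~4]{AB}. If $Y$ has no sublattice isomorphic to $\ell_1$, then
for all $\varphi\in Y^*_+$ and $\eps>0$ there is $y_0\in Y_+$ with
$\varphi((|y|-y_0)^+)<\eps$ for every $y\in B_Y$. The supremum below is then at
most $\varphi(y_0)+n\eps$, so
\begin{equation}\label{eq:DF}
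 \sup\{\varphi(|y_1|\vee\dots\vee|y_n|):y_1,\dots,y_n\in B_Y\}=o(n).
\end{equation}
The second is a form of Koml\'os' theorem~\cite[Lemma~A1.1]{DS}. Every sequence
$(z_i)$ of non-negative measurable functions on a $\sigma$-finite measure space
has \emph{forward convex combinations}
$\tilde z_i\in\conv\{z_j:j\geqslant i\}$ which converge almost everywhere in
$[0,\infty]$.

\section{Coding order continuous lattices}\label{sec:codes}

\subsection{Bodies}

Let $\lambda$ be the Haar probability on $\Delta$, and write
$L_1=L_1(\lambda)$. Let $S_n$ be the space of functions of the first $n$
coordinates, and let $E_n$ be the conditional expectation onto $S_n$. Elements
of $\bigcup_nS_n$ are called step functions.

A set $B\subseteq L_1^+$ is \emph{hereditary} if $0\leqslant g'\leqslant g\in B$
implies $g'\in B$. A \emph{body} is a weakly compact, convex, hereditary set
$B\subseteq L_1^+$ containing $\one$. Put
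\[
 \|f\|_B=\sup_{g\in B}\int|f|g\,d\lambda ,
\]
and let $X_B$ be the closure of $L_\infty$ in this norm. For $f\in X_B$ we have
$\|(|f|-k)^+\|_B\to0$ as $k\to\infty$. Since $B$ is uniformly integrable, step
functions are dense in $X_B$. If $X_B$ is a KB-space, then truncation shows that
it contains every $f$ with $\|f\|_B<\infty$.

For $u\in L_1^+$ we have
\begin{equation}\label{eq:bipolar}
 u\in B\quad\Longleftrightarrow\quad\|u\|_{X_B^*}\leqslant1.
\end{equation}
Indeed, if $u\notin B$, separation gives $f\in L_\infty$ with
$\int fu>\sup_{g\in B}\int fg$, and this supremum is $\|f^+\|_B$ because $B$ is
hereditary.

A body is \emph{adapted} if its rational-valued step functions are $L_1$-dense
in it.

\begin{lemma}\label{lem:adapted}
Let $Z$ be a function space over an atomless probability $\mu$. There are an
adapted body $B$ and an isomorphism of measure algebras which carries $Z$
isometrically onto $X_B$.
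\end{lemma}
\begin{proof}
Let $B\subseteq L_1(\mu)$ be the positive part of the unit ball of $Z^*$. It is
convex, hereditary, closed, and contains $\one$. It is uniformly integrable,
because $\|\one_A\|_Z\to0$ as $\mu(A)\to0$. Choose rational-valued simple
functions $g_k\in B$ such that every tail of $(g_k)$ is dense in $B$.

We construct successively finer partitions $\mathcal P_k$ into $2^{n_k}$ sets of
equal measure. Intersect the cells of $\mathcal P_{k-1}$ with the level sets of
$g_k$. Cut each intersection into pieces of measure $2^{-n_k}$ and a remainder
of smaller measure. Within each cell, collect the remainders and cut their
union into pieces of measure $2^{-n_k}$. Let $h_k$ be $0$ on the remainders and
$g_k$ elsewhere. Then $h_k\in B$ is $\mathcal P_k$-measurable, and
$\|g_k-h_k\|_1<1/k$ if $n_k$ is large enough.

The $h_k$ are dense in $B$. Since $B$ contains all indicator functions, the
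partitions generate the measure algebra. Identify the cells of $\mathcal P_k$,
compatibly in $k$, with the cylinders of length $n_k$ in $\Delta$.
\end{proof}

\subsection{Codes}

A \emph{label} is a tuple $(n,p,M,\eta,H)$. Here $n,M\in\N$, $p$ is a rational
probability vector on $\{1,\dots,n\}$, $\eta$ is a positive rational, and
$H\subseteq S_n$ is a finite set of non-negative rational-valued functions
containing $0$ and $\one$. The set $\Lambda$ of labels is countable.

Given $c=(n_l,p_l,M_l,\eta_l,H_l)_{l\geqslant1}\in\Lambda^{\N}$, let $B_c$ be
the smallest closed convex hereditary subset of $L_1^+$ containing
$\bigcup_lH_l$. Put $n_0=0$. We call $c$ a \emph{code} if, for every $l$:
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} $\supp p_l\subseteq(n_{l-1},n_l]$, $M_l\leqslant M_{l+1}$,
$\eta_1\leqslant1/4$, and $\eta_{l+1}\leqslant\eta_l/2$;
\item\label{C2} $\|(g-M_l)^+\|_1\leqslant2^{-l}$ for all $g\in B_c$;
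\item\label{C3} $\sum_np_l(n)\dist_{L_1}(E_ng,H_l\cap S_n)\leqslant\eta_l$ for
all $g\in B_c$.
\end{enumerate}
Note that $\sum_{j\geqslant l}\eta_j\leqslant2\eta_l\leqslant2^{-l}$.
By~\ref{C2}, $B_c$ is a body, and we write $X_c$ for $X_{B_c}$.

A violation of~\ref{C2} or~\ref{C3} is witnessed by a function lying below a
convex combination of finitely many elements of $\bigcup_lH_l$. Hence the codes
form a closed subset of $\Lambda^{\N}$. The family $(X_c)$ is Borel, since
$\|f\|_{B_c}=\sup_l\max_{h\in H_l}\int|f|h$.

Condition~\ref{C3} is obtained by a convexity argument familiar from the theory
of the approximation property; compare~\cite{GS}.

\begin{lemma}\label{lem:code}
For every adapted body $B$ and every function $\kappa:\N^2\to(0,\infty)$ there
is a code $c$ with $B_c=B$ and $\eta_l\leqslant\kappa(l,M_l)$ for all $l$.
\end{lemma}
\begin{proof}
Enumerate the rational-valued step functions in $B$ as
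$h_0=0,h_1=\one,h_2,\dots$, and put
\[
 H^{(n)}=\{h_0,\dots,h_n\}\cap S_n,\qquad
 \Phi_n(g)=\dist_{L_1}(E_ng,H^{(n)}).
\]
The $\Phi_n$ are uniformly bounded on $B$, and they are weakly continuous
because $E_n$ has finite rank. For fixed $k$ and large $n$ we have
$\Phi_n(g)\leqslant\|E_n(g-h_k)\|_1\leqslant\|g-h_k\|_1$. As $B$ is adapted,
$\Phi_n\to0$ pointwise on $B$. Thus $(\Phi_n)$ is weakly null in the space of
continuous functions on the weakly compact set $B$.

At step $l$, choose $M_l$ by uniform integrability, and then choose $\eta_l$
small enough. By Mazur's theorem, some rational convex combination
$\sum_np_l(n)\Phi_n$, with $n$ in a finite interval $(n_{l-1},n_l]$, is at most
$\eta_l$ on $B$. Put $H_l=H^{(n_l)}$. Then $H_l\cap S_n\supseteq H^{(n)}$ for
$n\leqslant n_l$, which gives~\ref{C3}. Finally, $\bigcup_lH_l$ is dense in $B$.
\end{proof}

In particular, for every separable order continuous lattice $X$ there is a code
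$c$ such that $X_c$ is lattice isometric to $X(L_2)$. For an analytic class
$\mathscr A\subseteq\Subl(\mathcal C)$, Lemma~\ref{lem:analytic} shows that
\begin{equation}\label{eq:KA}
 \mathscr K(\mathscr A)=\{c:X_c\text{ is lattice isometric to }X(L_2)
 \text{ for some }X\in\mathscr A\}
\end{equation}
is an analytic set of codes.

\section{Amalgamation along a tree}\label{sec:tree}

Fix a non-empty analytic set $\mathscr K$ of codes and a tree $T$ on
$\Lambda\times\N$ such that $[T]$ projects onto $\mathscr K$. Each node $t$
carries its last label $(n_t,p_t,M_t,\eta_t,H_t)$. Each branch $\sigma$ carries
a code, whose body, lattice, and norm we denote by $B_\sigma$, $X_\sigma$, and
$\|\cdot\|_\sigma$. When a branch $\sigma$ is fixed, we write $p_l$, $M_l$, and
so on for the entries of the label of $\sigma|l$.

\subsection{Random points on the branches}

Let
\[
 \Omega=\prod_{t\in T}(\supp p_t\times\Delta),\qquad
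 \Pb=\bigotimes_{t\in T}(p_t\otimes\lambda),
\]
with coordinates $(N_t,\xi_t)$ and expectation $\Ex$. The space $\Omega$ is
compact and metrisable. By~\ref{C1}, the integers $N_t$ increase strictly along
each branch. Put $N_{\sigma|0}=0$ and define a continuous map
$x_\sigma:\Omega\to\Delta$ by
\[
 x_\sigma(i)=\xi_{\sigma|l}(i)\qquad
 \text{if }N_{\sigma|(l-1)}<i\leqslant N_{\sigma|l}.
\]

\begin{lemma}\label{lem:random}
Let $\sigma\in[T]$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The variable $x_\sigma$ has law $\lambda$ and is independent of
$(N_t)_{t\in T}$.
\item Suppose that $\tau\in[T]$ has exactly $l\geqslant1$ nodes in common with
$\sigma$. For $f,g\geqslant0$ and non-negative $r_n\in S_n$,
\[
 \Ex\bigl[f(x_\tau)\,g(x_\sigma)\,r_{N_{\sigma|l}}(x_\sigma)\bigr]
 =\sum_np_l(n)\int f\,r_n\,E_ng\,d\lambda.
\]
\item Let $\psi$ be a bounded random variable depending only on nodes of length
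at most $l$. Then $\psi^\sigma=\Ex[\psi\mid x_\sigma=\cdot\,]$ is a step
function, and $\Ex[f(x_\tau)\psi]=\int f\psi^\sigma\,d\lambda$ whenever
$f\in L_1$ and $\tau|l=\sigma|l$.
\item If $\sigma_j\to\sigma$ and $f_j\to f$ weakly in $L_1$, then
$f_j(x_{\sigma_j})\to f(x_\sigma)$ weakly in $L_1(\Pb)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition on $(N_t)_{t\in T}$. The coordinates of $x_\sigma$ are then
independent fair bits, which gives~(a). In~(b), the points $x_\sigma$ and
$x_\tau$ share their first $N_{\sigma|l}$ bits, and their remaining bits come
from disjoint sets of nodes. Integrating out the remaining bits of $x_\sigma$
gives the formula.

In~(c), the bits of $x_\tau$ beyond $N_{\sigma|l}$ are conditionally independent
of $\psi$ and of the earlier bits. Hence
$\Ex[f(x_\tau)\psi]=\Ex[(E_{N_{\sigma|l}}f)(x_\sigma)\psi]$. The right side does
not involve $\tau$, and it depends on $f$ only through $E_{n_l}f$.

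In~(d), the sequence $(f_j(x_{\sigma_j}))$ is uniformly integrable by~(a). It
therefore suffices to test against the variables $\psi$ of part~(c).
\end{proof}

\subsection{Extending functionals}

We work with families $y=(y_t)_{t\in T}$ of random variables, that is, with
measurable functions on $T\times\Omega$. For $A\subseteq T$, the restriction of
$y$ to the nodes in $A$ is $y\one_A$. For non-negative families put
$\langle y,G\rangle=\sum_t\Ex[y_tG_t]$. Define lattice homomorphisms $J_\sigma$
by
\[
 (J_\sigma f)_t=\begin{cases}f(x_\sigma),&t\in\sigma,\\0,&t\notin\sigma.
 \end{cases}
\]

\begin{lemma}\label{lem:lift}
For every $\sigma\in[T]$ and $g\in B_\sigma$ there is a non-negative family
$G=G^{\sigma,g}$, supported on $\sigma$, whose partial sums
$F_l=\sum_{m\leqslant l}G_{\sigma|m}$ satisfy
\begin{equation}\label{eq:L1}
 F_l\leqslant(g\wedge M_l)(x_\sigma),\qquad
 \Ex\bigl[(g\wedge M_l)(x_\sigma)-F_l\bigr]\leqslant2\eta_l,
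\end{equation}
and such that, for all $f\geqslant0$ and $\tau\in[T]$,
\begin{equation}\label{eq:L2}
 \langle J_\sigma f,G\rangle=\int fg\,d\lambda,\qquad
 \langle J_\tau f,G\rangle\leqslant\|f\|_\tau.
\end{equation}
\end{lemma}
\begin{proof}
For $n\in\supp p_l$, let $h_{l,n}$ be a point of $H_l\cap S_n$ nearest to $E_ng$
in $L_1$. Put
\[
 r_{l,n}=\min\{1,h_{l,n}/E_ng\}\in S_n,
\]
with the value $1$ where $E_ng=0$. Thus $r_{l,n}E_ng=h_{l,n}\wedge E_ng$. Define
\[
 Z_l=g(x_\sigma)\,r_{l,N_{\sigma|l}}(x_\sigma),\qquad
 F_l=M_l\wedge\inf_{j\geqslant l}Z_j.
\]
The $F_l$ increase, so $G_{\sigma|l}=F_l-F_{l-1}$, with $F_0=0$, defines a
non-negative family. We have $Z_l\leqslant g(x_\sigma)$, and
Lemma~\ref{lem:random}(a) and~\ref{C3} give
\[
 \Ex[g(x_\sigma)-Z_l]=\sum_np_l(n)\|(E_ng-h_{l,n})^+\|_1\leqslant\eta_l.
\]
Since
$0\leqslant(g\wedge M_l)(x_\sigma)-F_l\leqslant
\sum_{j\geqslant l}(g(x_\sigma)-Z_j)$, we obtain~\eqref{eq:L1}. Together
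with~\ref{C2}, this shows that $F_l\uparrow g(x_\sigma)$ almost surely. The
equality in~\eqref{eq:L2} follows, and with it the inequality for
$\tau=\sigma$.

If $\tau$ and $\sigma$ have no common node, the pairing is zero. If they have
exactly $l\geqslant1$ common nodes, then Lemma~\ref{lem:random}(b) gives
\[
 \langle J_\tau f,G\rangle=\Ex[f(x_\tau)F_l]\leqslant\Ex[f(x_\tau)Z_l]
 \leqslant\sum_np_l(n)\int fh_{l,n}\,d\lambda.
\]
The set $H_l$ is part of the label of $\sigma|l=\tau|l$. Hence every $h_{l,n}$
belongs to $B_\tau$, and the last sum is at most $\|f\|_\tau$.
\end{proof}

\subsection{The universal lattice}

Fix one family $G^{\sigma,g}$ for each pair $(\sigma,g)$. Let $\Gamma$ consist
of these families and of the families $2^{-|t|}\one_{\{t\}}$, $t\in T$. Every
$G\in\Gamma$ is supported on a branch and satisfies the inequality
in~\eqref{eq:L2}. By~\eqref{eq:L1} and~\ref{C2}, it also satisfies
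\begin{equation}\label{eq:mass}
 0\leqslant G_t\leqslant M_t,\qquad\sum_{|t|>l}\Ex G_t\leqslant2^{1-l}
 \qquad(l\geqslant1).
\end{equation}
Put
\[
 \|y\|_\Gamma=\sup_{G\in\Gamma}\langle|y|,G\rangle.
\]
This norm is lower semicontinuous under almost everywhere convergence, and the
families of finite norm form a Banach lattice. Let $O_T$ be the closure in that
lattice of the families supported on finitely many nodes. It is a closed ideal.

\begin{proposition}\label{prop:OT}
The lattice $O_T$ is separable and order continuous. For every $\sigma\in[T]$,
the map $J_\sigma$ is a lattice isometry from $X_\sigma$ into $O_T$.
\end{proposition}
\begin{proof}
For a single node we have
\[
 2^{-|t|}\Ex|y_t|\leqslant\|y\one_{\{t\}}\|_\Gamma\leqslant M_t\Ex|y_t|.
\]
So, for finite $A\subseteq T$, the families in $O_T$ supported on $A$ form a
copy of $L_1(A\times\Omega)$. This gives separability. If $y^k\downarrow0$ in
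$O_T$, then
\[
 \|y^k\|_\Gamma\leqslant\|y^k\one_A\|_\Gamma+\|y^1\one_{T\setminus A}\|_\Gamma.
\]
The second term is small for a suitable finite $A$, and the first then tends to
zero. Thus $O_T$ is order continuous.

By~\eqref{eq:L2}, $\|J_\sigma f\|_\Gamma=\|f\|_\sigma$. For $f\in X_\sigma$ and
$k,l\in\N$, \eqref{eq:mass} gives
\[
 \|(J_\sigma f)\one_{\{|t|>l\}}\|_\Gamma
 \leqslant k2^{1-l}+\|(|f|-k)^+\|_\sigma.
\]
Letting $l\to\infty$ and then $k\to\infty$ shows that $J_\sigma f\in O_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:A}]
Let $\mathscr K$ be the set of all codes. A separable order continuous lattice
$X$ is a sublattice of $X(L_2)$. By Lemmas~\ref{lem:adapted}
and~\ref{lem:code}, the latter is lattice isometric to some $X_\sigma$. Apply
Proposition~\ref{prop:OT}.
\end{proof}

\section{KB-spaces}\label{sec:KB}

\subsection{Interpolation}

We keep the notation of Section~\ref{sec:tree}. Put
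\[
 V=\{y:|y|\leqslant J_\sigma f\text{ for some }\sigma\in[T]
 \text{ and }f\in B_{X_\sigma}\},\qquad W=\overline{\conv}\,V.
\]
Both are solid subsets of the unit ball of $O_T$. We apply the interpolation
method of Davis, Figiel, Johnson, and Pe\l czy\'nski~\cite{DFJP} to $W$. For its
use with solid sets, see~\cite{AB84,GJ}. For $k\geqslant1$, let $q_k$ be the
Minkowski functional of $2^kW+2^{-k}B_{O_T}$. This is an equivalent lattice norm
on $O_T$. Let $Y_T$ be the Banach lattice of those $y\in O_T$ for which
\[
 \|y\|=\max\Bigl\{\|y\|_\Gamma,\Bigl(\sum_kq_k(y)^2\Bigr)^{1/2}\Bigr\}<\infty.
\]
It is separable, since it embeds into an $\ell_2$-sum of separable spaces. It is
order continuous by dominated convergence. For $y\in W$ we have
$q_k(y)\leqslant2^{-k}$, so $\|y\|\leqslant1$. Consequently each $J_\sigma$ is
a lattice isometry from $X_\sigma$ into $Y_T$.

\begin{lemma}\label{lem:interp}
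\begin{enumerate}[label=\textup{(\alph*)}]
\item If every increasing sequence in $W_+$ converges in $O_T$, then $Y_T$ is a
KB-space.
\item If $W$ is weakly compact, then $Y_T$ is reflexive.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(b) is the theorem of~\cite{DFJP}, since our norm is equivalent to
$(\sum_kq_k^2)^{1/2}$.

For~(a), let $0\leqslant y^i\uparrow y$ pointwise, with $\|y^i\|\leqslant1$. Fix
$k$ and write $y^i=2^{k+1}w^i+b^i$, where $w^i\in W_+$, $b^i\geqslant0$, and
$\|b^i\|_\Gamma\leqslant2^{1-k}$. Some forward convex combinations $\tilde w^i$
converge almost everywhere to a family $w$. This family is the supremum of the
increasing sequence $\inf_{j\geqslant i}\tilde w^j\in W_+$, so $w\in O_T$. By
lower semicontinuity, $\|y-2^{k+1}w\|_\Gamma\leqslant2^{1-k}$. As $k$ was
arbitrary, $y\in O_T$.

Order continuity of $O_T$ now gives $q_k(y)=\lim_iq_k(y^i)$ for every $k$. Hence
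$y\in Y_T$, and $y^i\to y$ by order continuity of $Y_T$.
\end{proof}

\subsection{Increasing sequences}

\begin{proposition}\label{prop:KB}
If every $X_\sigma$ is a KB-space, then every increasing sequence in $W_+$
converges in $O_T$.
\end{proposition}
\begin{proof}
Let $y$ be the pointwise supremum of the sequence. By order continuity it
suffices to prove that $y\in O_T$. For finite $A\subseteq T$, monotone
convergence in $L_1(A\times\Omega)$ gives $y\one_A\in W$. Take finite sets
$A_i\uparrow T$ and finite convex combinations
\[
 w^i=\sum_j\theta_{ij}J_{\sigma_{ij}}f_{ij},\qquad
 f_{ij}\geqslant0,\quad\|f_{ij}\|_{\sigma_{ij}}\leqslant1,
\]
such that $\|(y\one_{A_i}-w^i)^+\|_\Gamma\to0$. Put
$m_i(t)=\sum\{\theta_{ij}:t\in\sigma_{ij}\}$. Passing to a subsequence, assume
that $m_i(t)\to m(t)$ for every $t$. The function $m$ is non-increasing along
branches, and its sum over any antichain is at most $1$. Since
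$\|w^i\one_{T_t}\|_\Gamma\leqslant m_i(t)$, we have
$\|y\one_{T_t}\|_\Gamma\leqslant m(t)$.

\emph{Reduction to one branch.} Fix $\eps>0$ and put
$Q=\{t:m(t)\geqslant\eps\}$. This set is closed under initial segments, and its
antichains have at most $1/\eps$ elements. It is therefore covered by finitely
many branches. The part of any branch outside $Q$ lies in a single set $T_t$
with $t\notin Q$. Each member of $\Gamma$ is supported on a branch, so
$\|y\one_{T\setminus Q}\|_\Gamma\leqslant\eps$. It remains to show that
$y\one_\sigma\in O_T$ for every branch $\sigma$.

\emph{A majorant on the branch.} Fix $\sigma$ and put
$m_\infty=\lim_lm(\sigma|l)$. Choose $l_i\to\infty$ so slowly that
$m_i(\sigma|l_i)\to m_\infty$. Let $I_i=\{j:\sigma|l_i\in\sigma_{ij}\}$, and put
\[
 z_i=\sum_{j\in I_i}\theta_{ij}f_{ij}(x_{\sigma_{ij}}),\qquad
 f_i=\sum_{j\in I_i}\theta_{ij}f_{ij},\qquad
 v^i=\sum_{j\notin I_i}\theta_{ij}J_{\sigma_{ij}}f_{ij}.
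\]
Then $w^i_{\sigma|l}=z_i+v^i_{\sigma|l}$ for $l\leqslant l_i$. As
$\|f_i\|_1\leqslant1$, we may assume that the measures $f_i\lambda$ converge
weak-star to a measure $\nu=f\lambda+\nu_s$ on $\Delta$, with
$\nu_s\perp\lambda$.

Let $h\in H_l$. Once $l_i\geqslant l$, we have $h\in B_{\sigma_{ij}}$ for all
$j\in I_i$, so $\int hf_i\leqslant1$. Since $h$ is continuous,
$\int hf\leqslant\int h\,d\nu\leqslant1$. Hence $\|f\|_\sigma\leqslant1$, and
$f\in X_\sigma$ because $X_\sigma$ is a KB-space.

Let $z$ be the almost sure limit of some forward convex combinations of $(z_i)$.
We claim that
\begin{equation}\label{eq:z}
 z\leqslant f(x_\sigma).
\end{equation}
Consider the functions $\psi\in C(\Omega)$ which depend on finitely many nodes.
They are dense in $C(\Omega)$. If such a $\psi$ is non-negative, then Fatou's
lemma and Lemma~\ref{lem:random}(c) give
\[
 \Ex[z\psi]\leqslant\lim_i\Ex[z_i\psi]=\int\psi^\sigma\,d\nu
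 =\Ex[f(x_\sigma)\psi]+\int\psi^\sigma\,d\nu_s.
\]
The last term is a bounded positive functional of $\psi$, so it defines a
measure $\tilde\nu_s$ on $\Omega$. If $\psi=h(x_\sigma)$ for a step function
$h$, then $\psi^\sigma=h$. Thus $x_\sigma$ maps $\tilde\nu_s$ to $\nu_s$, while
it maps $\Pb$ to $\lambda$. It follows that $\tilde\nu_s\perp\Pb$. The
inequality $z\Pb\leqslant f(x_\sigma)\Pb+\tilde\nu_s$ now gives~\eqref{eq:z}.

\emph{The tail.} For $L\leqslant l$, let $A=\{\sigma|L,\dots,\sigma|l\}$, and
regard $z_i$ as a family which is constant on $A$. For large $i$,
\[
 \|(y-z_i)^+\one_A\|_\Gamma\leqslant\|(y\one_{A_i}-w^i)^+\|_\Gamma
 +\|v^i\one_{T_{\sigma|L}}\|_\Gamma,
\]
and the last term is at most $m_i(\sigma|L)-m_i(\sigma|l_i)$. Convexity, lower
semicontinuity, and~\eqref{eq:z} yield
\[
 \|(y-J_\sigma f)^+\one_A\|_\Gamma\leqslant m(\sigma|L)-m_\infty.
\]
This bound does not depend on $l$, and it tends to zero as $L\to\infty$. Hence
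$(y-J_\sigma f)^+\one_\sigma\in O_T$. Since $J_\sigma f\in O_T$, we conclude
that $y\one_\sigma\in O_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
Take $\mathscr K=\mathscr K(\mathscr A)$, as in~\eqref{eq:KA}. Every $X_\sigma$
is a KB-space, and every member of $\mathscr A$ is lattice isometric to a
sublattice of some $X_\sigma$. By Proposition~\ref{prop:KB} and
Lemma~\ref{lem:interp}(a), the lattice $Y_T$ is as required.
\end{proof}

Uniformly monotone lattices are KB-spaces, and they form a Borel class
by~\cite[Theorem~D]{Niw}. This gives the following example.

\begin{corollary}
There is a separable KB-space which contains a lattice-isometric copy of every
separable uniformly monotone Banach lattice.
\end{corollary}

\section{Reflexive lattices}\label{sec:refl}

\subsection{A common modulus of integrability}

For a sequence $\omega(k)\to0$ of positive numbers, put
\[
 U_\omega=\{f\in L_1:\|(|f|-k)^+\|_1\leqslant\omega(k)\text{ for all }k\in\N\}.
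\]
This is a closed, uniformly integrable subset of $L_1$.

\begin{lemma}\label{lem:density}
Let $\mathscr A$ be a uniformly integrable class of separable order continuous
lattices. There is a sequence $\omega(k)\to0$ such that, for every
$X\in\mathscr A$, the lattice $X(L_2)$ is lattice isometric to $X_B$ for an
adapted body $B$ with $B_{X_B}\subseteq U_\omega$.
\end{lemma}
\begin{proof}
Dividing by $a_1$, we may assume that $a_1=1$ in~\eqref{eq:ui}. Then
$\|\varphi\|\leqslant1$. Starting with $u_0=0$, put
\[
 d_i=\sup\{\varphi((x-u_i)^+):x\in B_X^+\}.
\]
Choose $x_{i+1}\in B_X^+$ with $\varphi((x_{i+1}-u_i)^+)\geqslant d_i/2$, and
let $u_{i+1}=u_i\vee x_{i+1}$. The $d_i$ decrease, so
$nd_n/2\leqslant\varphi(u_n)\leqslant a_n$. Let $e_0\in B_X^+$ be a weak unit,
and put $e'=\frac12(e_0+\sum_i2^{-i}x_i)$ and $e=e'/\varphi(e')$. Then
$e\geqslant e'\geqslant2^{-n-1}u_n$. In the function space determined by $e$ and
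$\varphi$ we therefore have
\[
 \|(|x|-2^{n+1})^+\|_1\leqslant2a_n/n\qquad(x\in B_X).
\]

Now let $f$ be in the unit ball of $X(L_2)$, and put
$F=(\int_0^1|f(s)|^2\,ds)^{1/2}\in B_X$. Pointwise,
\[
 \int_0^1(|f(s)|-k^3)^+\,ds\leqslant\min\{F,F^2/k^3\}\leqslant2(F-k)^++4/k.
\]
Taking $k=2^{n+1}$ gives $\|(|f|-8^{n+1})^+\|_1\leqslant4a_n/n+2^{1-n}$. This
bound depends only on $(a_n)$ and tends to zero. Finally, apply
Lemma~\ref{lem:adapted}, which preserves distributions.
\end{proof}

Given $\omega$, choose $\kappa(l,M)>0$ such that
$M\omega(k)+2k\kappa(l,M)\leqslant2^{-l}$ for some $k$. Suppose that a random
variable $\zeta$ is distributed as $|f|$ for some $f\in U_\omega$. The
inequality $\zeta d\leqslant M(\zeta-k)^++kd$ shows that
\begin{equation}\label{eq:small}
 0\leqslant d\leqslant M,\quad\Ex d\leqslant2\kappa(l,M)
 \quad\Longrightarrow\quad\Ex[\zeta d]\leqslant2^{-l}.
\end{equation}

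\subsection{Weak compactness}

\begin{proposition}\label{prop:refl}
Suppose that every $X_\sigma$ is reflexive with unit ball contained in
$U_\omega$, and that $\eta_t\leqslant\kappa(|t|,M_t)$ for all $t\in T$. Then $W$
is weakly compact in $O_T$.
\end{proposition}
\begin{proof}
We have $V\subseteq V_+-V_+$. By the theorems of Krein and Eberlein, it suffices
to show that every sequence $(y^i)$ in $V_+$ has a weakly convergent
subsequence. At each node the sequence is uniformly integrable, so we may assume
that $y^i_t\to y_t$ weakly in $L_1(\Pb)$ for all $t$. Then $y\one_A\in W_+$ for
all finite $A$, and Proposition~\ref{prop:KB} gives $y\in O_T$.

Let $K$ be the weak-star closure in $O_T^*$ of
$\{G':|G'|\leqslant G\text{ for some }G\in\Gamma\}$. It is compact and
metrisable, and $O_T$ embeds isometrically into $C(K)$. By dominated
convergence, it suffices to show that $y^i\to y$ pointwise on $K$. The modulus
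of each element of $K$ is dominated by the weak-star limit $G$ of a sequence
$(G^j)$ in $\Gamma$. We already have weak convergence on each finite set of
nodes, and $y\in O_T$. So it suffices to prove, for each such $G$, that
\begin{equation}\label{eq:tail}
 \inf_{A\text{ finite}}\ \sup_{v\in V_+}
 \langle v,G\one_{T\setminus A}\rangle=0.
\end{equation}

\emph{Description of the limit.} We may assume that $G$ is non-zero at
infinitely many nodes. Each of them is in the support of $G^j$ for all large
$j$. Thus they lie on one branch $\sigma$, and eventually
$G^j=G^{\sigma_j,g_j}$ with $\sigma_j\to\sigma$. From now on the labels are
those of $\sigma$. For each $l$, the function $g_j$ satisfies~\ref{C2}
and~\ref{C3} with these labels when $j$ is large. In particular, $(g_j)$ is
uniformly integrable. Passing to a subsequence, assume that $g_j\to g$ and
$g_j\wedge M_l\to b_l$ weakly in $L_1$, for every $l$. Then
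$0\leqslant b_l\leqslant M_l$ and $b_l\uparrow g$.

Put $R_l=\sum_np_l(n)E_n$. The inequality in~\ref{C3} passes to weak limits, so
$R_lg$ is within $\eta_l$ of $\conv H_l\subseteq B_\sigma$. Since $R_lg\to g$ in
$L_1$, we get $g\in B_\sigma$. The dual of $X_\sigma$ is order continuous, so
\[
 \eps_L:=\|g-b_L\|_{X_\sigma^*}\longrightarrow0.
\]
By~\eqref{eq:bipolar}, $g-b_L\in\eps_LB_\sigma$ and $\eps_L\leqslant1$.

Let $F_l$ be the partial sums of $G$ along $\sigma$. By
Lemma~\ref{lem:random}(d), we may pass to the limit in~\eqref{eq:L1}. Thus
$d_l=b_l(x_\sigma)-F_l$ satisfies $0\leqslant d_l\leqslant M_l$ and
$\Ex d_l\leqslant2\eta_l$. For $l>L$ it follows that
\begin{equation}\label{eq:diff}
 F_l-F_L\leqslant(b_l-b_L)(x_\sigma)+d_L.
\end{equation}

\emph{The estimate.} Fix $L$, a branch $\tau$, and $f\in B_{X_\tau}^+$. We show
that
\begin{equation}\label{eq:final}
 \langle J_\tau f,G\one_{\{|t|>L\}}\rangle\leqslant\eps_L+2^{1-L},
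\end{equation}
which implies~\eqref{eq:tail}. By~\eqref{eq:small},
$\Ex[f(x_\tau)d_L]\leqslant2^{-L}$. If $\tau=\sigma$, then~\eqref{eq:final}
follows from~\eqref{eq:diff} and $\int f(b_l-b_L)\leqslant\eps_L$. If $\tau$ and
$\sigma$ have at most $L$ common nodes, the pairing is zero.

Suppose that they have exactly $l>L$ common nodes, and put $u=b_l-b_L$. By
Lemma~\ref{lem:random}(b), $\Ex[f(x_\tau)u(x_\sigma)]=\int fR_lu$. Since
$u\in\eps_LB_\sigma$, condition~\ref{C3} gives $h\in\conv H_l\subseteq B_\tau$
with $\|R_lu-\eps_Lh\|_1\leqslant\eta_l$. The function $(R_lu-\eps_Lh)^+$ is
bounded by $M_l$, so~\eqref{eq:small} yields
\[
 \int fR_lu\leqslant\eps_L\int fh+2^{-l}\leqslant\eps_L+2^{-L}.
\]
Together with~\eqref{eq:diff}, this proves~\eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:C}]
Clearly (i) implies~(ii). Let $Y$ be as in~(ii), and let $\varphi$ be a strictly
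positive functional on $Y$. If $S:X\to Y$ is a lattice embedding, then
$\varphi\circ S/\|S\|$ satisfies~\eqref{eq:ui}, with $a_n$ the supremum
in~\eqref{eq:DF}. This proves~(iii).

Assume~(iii). Take $\omega$ from Lemma~\ref{lem:density} and the associated
$\kappa$. Let $\mathscr K$ consist of the codes $c\in\mathscr K(\mathscr A)$
such that $B_{X_c}\subseteq U_\omega$ and $\eta_l\leqslant\kappa(l,M_l)$ for all
$l$. The inclusion can be tested on rational step functions of norm less than
one, so both conditions are Borel. Hence $\mathscr K$ is analytic. By
Lemmas~\ref{lem:density} and~\ref{lem:code}, it contains a code for $X(L_2)$
whenever $X\in\mathscr A$. Proposition~\ref{prop:refl} and
Lemma~\ref{lem:interp}(b) show that $Y_T$ is reflexive. This proves~(i).

For the last assertion, let $\mathscr A$ be the class of lattices of non-trivial
type. It contains the superreflexive lattices. Its members contain neither $c_0$
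nor $\ell_1$, so they are reflexive. It is Borel, because the type inequality
with given exponent and constant can be tested on the dense selections. If $X$
has type $p>1$ with constant $C$, then for $x_1,\dots,x_n\in B_X$,
\[
 \Bigl\|\bigvee_i|x_i|\Bigr\|\leqslant
 \Bigl\|\operatorname*{Ave}_{\pm}\Bigl|\sum_i\pm x_i\Bigr|\Bigr\|
 \leqslant Cn^{1/p}.
\]
Thus every strictly positive functional of sufficiently small norm
satisfies~\eqref{eq:ui} with $a_n=n/\log(n+1)$.
\end{proof}

\section{An obstruction and further questions}\label{sec:obs}

\subsection{A family of rearrangement invariant spaces}

Let $\alpha$ range over the sequences in $\N^{\N}$ with
$\alpha(n+1)\geqslant4\alpha(n)$ for all $n$. For a measurable function $f$ on
$[0,1]$, with decreasing rearrangement $f^*$, put
\[
 k_n(f)=2^n\int_0^{1/\alpha(n)}f^*(s)\,ds,\qquad
 \|f\|_\alpha=\Bigl(\sum_nk_n(f)^2\Bigr)^{1/2}.
\]
Let $X_\alpha$ be the space of functions of finite norm. If $A$ has measure
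$1/\alpha(n)$, then $k_m(\alpha(n)\one_A)=2^m\min\{1,\alpha(n)/\alpha(m)\}$.
Summing two geometric series gives
\begin{equation}\label{eq:fund}
 2^n\leqslant\alpha(n)\|\one_A\|_\alpha\leqslant2^{n+1}.
\end{equation}

\begin{lemma}
Each $X_\alpha$ is a separable reflexive rearrangement invariant space. Their
lattice-isometric copies form an analytic subset of $\Subl(\mathcal C)$.
\end{lemma}
\begin{proof}
Monotone and dominated convergence show that $X_\alpha$ is a KB-space. In
particular, the dyadic step functions are dense in it. Let $(f_i)$ be a
normalised disjoint sequence. For each $m$, the support of $f_i$ eventually has
measure at most $1/\alpha(m)$, and then $\|f_i\|_1\leqslant2^{-m}$. Thus the
unit vectors $(k_n(f_i))_n\in\ell_2$ tend to zero coordinatewise. Along a
subsequence they are equivalent to an orthonormal sequence. Since each $k_n$ is
subadditive, sums of $N$ terms of that subsequence of $(f_i)$ have norm
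$O(\sqrt N)$. Hence $X_\alpha$ has no sublattice isomorphic to $\ell_1$, and it
is reflexive.

The norm of each step function is a Borel function of $\alpha$, so
Lemma~\ref{lem:analytic} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:D}]
Let $Y$ be separable with no sublattice isomorphic to $\ell_1$. Let $\varphi$ be
a strictly positive functional on $Y$ of norm one, and let $a_n$ be the supremum
in~\eqref{eq:DF}. Choose $\alpha$ such that
\[
 \alpha(n+1)/\alpha(n)\longrightarrow\infty,\qquad
 a_{\alpha(n)}\leqslant16^{-n}\alpha(n).
\]

(a) Let $S:X_\alpha\to Y$ be a lattice homomorphism with $\|S\|\leqslant1$.
Split $[0,1]$ into $m=\alpha(n)$ sets $A_i$ of equal measure.
By~\eqref{eq:fund}, the functions $2^{-n-1}m\one_{A_i}$ lie in the unit ball,
and their supremum is $2^{-n-1}m\one$. Hence
$\varphi(S\one)\leqslant2^{n+1}a_m/m$, which tends to zero as $n\to\infty$. So
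$S\one=0$, and $S=0$ because $L_\infty$ is dense in $X_\alpha$.

(b) We use the Haar system argument familiar from~\cite{JMST}. Represent the
reflexive lattice $Y$ as a function space over $\mu$, with $\varphi$ given by
integration. Suppose that $S:X_\alpha\to Y$ is an isomorphic embedding with
$\|S\|\leqslant1$.

We first show that every set $A\subseteq[0,1]$ carries functions $r$ with
$|r|=\one_A$, $\int r=0$, and $\|Sr\|_1$ arbitrarily small. Split $A$ into
$m=\alpha(n)$ sets $A_i$ of equal measure, and choose $r_i$ with
$|r_i|=\one_{A_i}$ and $\int r_i=0$. By~\eqref{eq:fund},
$y_i=2^{-n-1}mSr_i\in B_Y$. The Cauchy--Schwarz inequality gives
\[
 \operatorname*{Ave}_{\pm}\Bigl\|\sum_i\pm y_i\Bigr\|_1
 \leqslant\int\Bigl(\max_i|y_i|\Bigr)^{1/2}\Bigl(\sum_i|y_i|\Bigr)^{1/2}d\mu
 \leqslant(a_mm)^{1/2}.
\]
For some choice of signs, $r=\sum_i\pm r_i$ therefore satisfies
$\|Sr\|_1\leqslant2^{n+1}(a_m/m)^{1/2}\leqslant2^{1-n}$.

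Fix $\delta>0$ and put $\delta_j=2^{-j}\delta$. By successive splitting we
construct a sequence $(h_j)$ with the same joint distribution as the
non-constant Haar functions. Put $z_j=Sh_j/\|h_j\|_\alpha$ and
$D_j=\{|z_j|>\delta_j\}$. At step $j$ we make $\|z_j\|_1$, and hence $\mu(D_j)$,
so small that $\|z_i\one_{D_j}\|_Y<\delta_j$ for all $i<j$. This is possible by
order continuity. The functions
\[
 z_j'=z_j\one_{D_j\setminus\bigcup_{k>j}D_k}
\]
are disjoint, and $\sum_j\|z_j-z_j'\|_Y\leqslant\delta(\|\one\|_Y+1)$. The
sequence $(z_j)$ is basic and semi-normalised, with constants independent of
$\delta$. For small $\delta$ it is therefore equivalent to $(z_j')$, which is
unconditional.

It follows that the Haar system is unconditional in $X_\alpha$.
By~\cite[Theorem~2.c.6]{LT}, the lower Boyd index of $X_\alpha$ must then exceed
$1$. However, \eqref{eq:fund} shows that dilation by
$s_n=\alpha(n+1)/\alpha(n)$ has norm at least $s_n/4$. Since $s_n\to\infty$,
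that index equals $1$, a contradiction.
\end{proof}

\subsection{Open questions}

Our construction uses order continuity to make the deep nodes of the tree
negligible, so it says nothing about lattices such as $C(K)$. We do not know
whether the lattice analogue of Dodos's theorem~\cite{Dod} holds. Does every
analytic class of separable lattices with no sublattice isomorphic to
$\mathcal C$ embed into one separable lattice with the same property? The same
question can be asked with $C(\Delta)$ or $L_1$ in place of $\mathcal C$. For
$c_0$ the answer is positive by Theorem~\ref{main:B}, and for $\ell_1$ it is
negative by Theorem~\ref{main:D}.

\end{document}
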